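# A short proof of the trace Hardy–Sobolev–Maz'ya inequality on mean convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippas, Moschini and Tertikas proved a trace Hardy–Sobolev–Maz'ya inequality, with the sharp Hardy constant $2/\pi$, on weakly mean convex domains that are uniformly Lipschitz and have finite inner radius. We give a short proof that uses one integration by parts formula, one truncation and the classical $L^1$ Sobolev inequality. It needs neither boundary regularity nor a finite inner radius, and its constant depends only on the dimension.

## 1. Introduction

Let $n\ge2$, let $\Omega\subsetneq\mathbb R^n$ be a domain, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. We call $\Omega$ *weakly mean convex* if $-\Delta d\ge0$ in $\Omega$ in the sense of distributions. For real-valued $u\in C_c^\infty(\Omega\times\mathbb R)$ let
$$
Q[u]=\int_0^\infty\!\!\int_\Omega|\nabla u|^2\,dx\,dy-\frac2\pi\int_\Omega\frac{u(x,0)^2}{d(x)}\,dx ,
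$$
where $\nabla=\nabla_{(x,y)}$.

**Theorem 1.** *There is a constant $c_n>0$, depending only on $n$, such that for every weakly mean convex domain $\Omega\subsetneq\mathbb R^n$ and every $u\in C_c^\infty(\Omega\times\mathbb R)$,*
$$
Q[u]\ \ge\ c_n\left(\int_\Omega|u(x,0)|^{\frac{2n}{n-1}}\,dx\right)^{\frac{n-1}{n}}. \tag{1}
$$

For bounded $\Omega$, let $\lambda_i$ and $\phi_i$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$. The spectral half Laplacian has the quadratic form $((-\Delta)^{1/2}f,f)_\Omega=\sum_i\lambda_i^{1/2}(f,\phi_i)^2$.

**Corollary 2.** *If $\Omega$ is bounded and weakly mean convex, then for all $f\in C_c^\infty(\Omega)$,*
$$
((-\Delta)^{1/2}f,f)_\Omega\ \ge\ \frac2\pi\int_\Omega\frac{f^2}{d}\,dx+c_n\left(\int_\Omega|f|^{\frac{2n}{n-1}}\,dx\right)^{\frac{n-1}{n}}.
$$

### Previous results

Inequalities of this kind go back to Maz'ya [8], who treated the Laplacian on a half-space. Filippas, Maz'ya and Tertikas [4] extended his result to smooth mean convex domains.

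Filippas, Moschini and Tertikas [5] proved that $Q\ge0$ on weakly mean convex domains, and that $2/\pi$ is sharp whenever a piece of $\partial\Omega$ is $C^1$. They proved (1) for the half-space. For uniformly Lipschitz, weakly mean convex domains of finite inner radius they proved the analogue of (1) for $(-\Delta)^s$ with $\frac12<s<1$.

The same authors settled the case $s=\frac12$ in [6]. Their main theorem, [6, Theorem 1.1], is (1) for uniformly Lipschitz, weakly mean convex domains of finite inner radius, with a constant that may depend on $\Omega$. Their Theorem 1.2 is the corresponding form of Corollary 2. To my knowledge this is the best previous result on general domains, and theirs is its only previous proof. Nguyen [9] added an interior Hardy term to the results of [5], but his Sobolev remainder on general domains also requires $s>\frac12$ and both extra hypotheses.

Constants independent of the domain are known for other operators: see Frank and Loss [7] for the $p$-Laplacian with $p\ge2$, Banerjee, Kijaczko and Sahu [1] for $1<p<2$, and Dyda and Frank [2] for regional fractional energies. These works use a distance averaged over directions, and they give inequalities with $d$ when $\Omega$ is convex.

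### What is new

We prove the main theorem of [6] by a much shorter argument, which also removes its two extra hypotheses and the dependence of the constant on $\Omega$.

We keep two known ideas. One is the ground state identity of [5], rederived in Step 1. The other is the strategy of [8, 4, 5, 6]: apply the $L^1$ Sobolev inequality to a power of $u$, and control the lower order term by an $L^1$ Hardy inequality.

In [6] the $L^1$ Hardy inequality is imported from [5] and leaves an error term. Absorbing that error is the main work of [6]. It takes a weighted Hardy inequality with logarithmic factors, [6, Theorem 1.3], which is built from four lemmas and needs a finite inner radius. We use none of these results.

The new step is to apply an elementary $L^1$ Hardy inequality to
$$
h=\min\{|u|^p,\ u^2/\rho\},\qquad p=\tfrac{2n}{n-1},
$$
instead of to $|u|^p$. Here $\rho$ is a length comparable to $d$. Since $h\le u^2/\rho$, the resulting term containing $-\Delta d$ is bounded by a term already present in $Q[u]$. Where $h\ne|u|^p$, the function $u$ is so large that the extra terms are bounded by the critical Sobolev power of $u$. Homogeneity then finishes the proof.

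The only inequality we quote is the classical one of Gagliardo and Nirenberg [10]: $\|g\|_{N/(N-1)}\le\frac1{2\sqrt N}\|\nabla g\|_1$ for compactly supported Lipschitz functions $g$ on $\mathbb R^N$, $N\ge2$. By even reflection it gives
$$
\|g\|_{L^{(n+1)/n}(\mathbb R^{n+1}_+)}\le (n+1)^{-1/2}\,\|\nabla g\|_{L^1(\mathbb R^{n+1}_+)},\qquad g\in C^1_c(\mathbb R^{n+1}). \tag{2}
$$

## 2. Proof of Theorem 1

Put
$$
p=\frac{2n}{n-1}>2,\qquad q=2p-2=\frac{n+1}{n}\,p .
$$
Integrals with no stated domain are over $\Omega\times(0,\infty)$, and are with respect to $dx\,dy$ unless another measure is shown. The letter $C$ denotes constants depending only on $n$. A *test function* is a Lipschitz function with compact support in $\Omega\times[0,\infty)$. It need not vanish at $y=0$.

### Integration by parts in polar coordinates

Write $d=r\sin\theta$ and $y=r\cos\theta$, with $r>0$ and $0<\theta\le\pi/2$. Thus $\theta=\pi/2$ on $\{y=0\}$. Set
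$$
e_r=(\sin\theta\,\nabla d,\ \cos\theta),\qquad e_\theta=(\cos\theta\,\nabla d,\ -\sin\theta),\qquad \rho=r\theta .
$$
The function $\rho$ is positive and locally Lipschitz on $\Omega\times[0,\infty)$. Since $|\nabla d|=1$ a.e., the vectors $e_r,e_\theta$ are orthonormal a.e., and
$$
\nabla r=e_r,\qquad\nabla\theta=e_\theta/r,\qquad\nabla\rho=\theta e_r+e_\theta .
$$

The nonnegative distribution $\nu=-\Delta d$ is a Radon measure on $\Omega$. By mollification,
$$
\int_\Omega\nabla d\cdot\nabla g\,dx=\int_\Omega g\,d\nu \tag{3}
$$
for all Lipschitz $g$ with compact support in $\Omega$. Let $\mu=\nu\otimes dy$.

Let $a(\theta),b(\theta)$ be smooth, and let $V=ae_r+be_\theta$. Then $V=(\alpha\nabla d,\beta)$, where $\alpha=a\sin\theta+b\cos\theta$ and $\beta=a\cos\theta-b\sin\theta$. For every test function $h$,
$$
\int\Big(V\cdot\nabla h+\frac{a+b'}{r}\,h\Big)=\int\alpha h\,d\mu+b\big(\tfrac\pi2\big)\int_\Omega h(x,0)\,dx. \tag{4}
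$$
To see this, apply (3) to $g=\alpha h$ for each fixed $y$, integrate in $y$, and add
$$
\int\partial_y(\beta h)=b\big(\tfrac\pi2\big)\int_\Omega h(x,0)\,dx.
$$
The coefficient of $h$ on the left is $\partial_d\alpha+\partial_y\beta=(a+b')/r$, by the formula for the planar divergence in polar coordinates.

### Step 1. The ground state identity

Let $Du=\nabla u-\dfrac u\rho\,e_\theta$. Use (4) with $a=0$, $b=1$ and $h=u^2/\rho$. We have
$$
e_\theta\cdot\nabla h=\frac{2u}{\rho}\,e_\theta\cdot\nabla u-\frac{u^2}{\rho^2}=|\nabla u|^2-|Du|^2,
$$
and $\rho=\pi d/2$ at $y=0$. Hence
$$
Q[u]=\int|Du|^2+M,\qquad\text{where } M=\int\frac{u^2}{\rho}\cos\theta\,d\mu\ \ge0 . \tag{5}
$$

### Step 2. An $L^1$ Hardy inequality

Let $D_ph=\nabla h-p\,\dfrac h\rho\,e_\theta$, so that $D_p(|u|^p)=p|u|^{p-2}u\,Du$. We claim that there is $K=K(n)$ such that every test function $h\ge0$ satisfies
$$
\int\frac h\rho\ \le\ K\int|D_ph|+K\int h\cos\theta\,d\mu . \tag{6}
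$$

Let $b$ be the quadratic polynomial with $b(0)=1/p$, $b(\pi/2)=0$ and $b'(\pi/2)=2/\pi$, and define
$$
a=\frac{1-pb}{\theta}-b' .
$$
The first condition on $b$ makes $a$ a polynomial, and the other two give $a(\pi/2)=0$. As $a$ and $b$ both vanish at $\pi/2$, there is $K$ such that
$$
|\alpha|\le\sqrt{a^2+b^2}\le K\cos\theta\qquad\text{on }[0,\pi/2].
$$
In particular $|V|\le K$. Since $(a+b')/r=(1-pb)/\rho$ and $V\cdot e_\theta=b$, formula (4) becomes
$$
\int\frac h\rho=-\int V\cdot D_ph+\int\alpha h\,d\mu ,
$$
and (6) follows.

### Step 3. The truncation

Take the test function $h=\min\{|u|^p,\ u^2/\rho\}$. We claim that, almost everywhere,
$$
\frac{|u|^p}{\rho}\le\frac h\rho+|u|^q,\qquad\quad |D_ph|\le p\,|u|^{p-1}|Du|+p\,|u|^q . \tag{7}
$$

On the set where $h=|u|^p$ we have $\nabla h=\nabla|u|^p$ a.e., so both bounds are immediate.

On the remaining set, $h=u^2/\rho<|u|^p$, and therefore
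$$
|u|/\rho<|u|^{p-1}. \tag{8}
$$
Multiplying (8) by $|u|^{p-1}$ gives the first bound. For the second, compute
$$
D_ph=\frac{2u}{\rho}\,Du-\frac{u^2}{\rho^2}\big(\theta e_r+(p-1)e_\theta\big).
$$
The vector in parentheses has length at most $p$, because $\theta^2<3<2p-1$. So (8) gives the second bound as well.

Now set
$$
G=\int\big|\nabla|u|^p\big|,\qquad I=\int|u|^q,\qquad J=\int|u|^{p-1}|Du| .
$$
Since $h\le u^2/\rho$ everywhere, $\int h\cos\theta\,d\mu\le M$. Using $|\nabla u|\le|Du|+|u|/\rho$, and then (6) and (7), we obtain
$$
\frac Gp\ \le\ J+\int\frac{|u|^p}{\rho}\ \le\ (1+Kp)(J+I)+KM. \tag{9}
$$
Finally $2J\le\int|Du|^2+I$, so (5) and (9) give
$$
G\le C\,(Q[u]+I). \tag{10}
$$

### Step 4. Homogeneity

Apply (10) to $tu$ with $t>0$, and divide by $t^p$:
$$
G\le C\big(t^{2-p}\,Q[u]+t^{p-2}\,I\big).
$$
Taking the infimum over $t$ gives $G^2\le C\,Q[u]\,I$. By (2) with $g=|u|^p$, extended by zero, we have $I\le G^{(n+1)/n}$. Since $G$ is finite, it follows that
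$$
G^{\frac{n-1}{n}}\le C\,Q[u]. \tag{11}
$$
The fundamental theorem of calculus in $y$ gives $\int_\Omega|u(x,0)|^p\,dx\le G$. This proves (1). $\qquad\blacksquare$

## 3. Proof of Corollary 2

Move the Hardy term in (1) to the right-hand side. In this form the inequality extends to $u\in H_0^1(\Omega\times\mathbb R)$, by density, the continuity of the trace $u\mapsto u(\cdot,0)\in L^2(\Omega)$, and Fatou's lemma. Apply it to
$$
u_k(x,y)=\sum_{i\le k}(f,\phi_i)\,e^{-\sqrt{\lambda_i}\,|y|}\,\phi_i(x)\ \in H_0^1(\Omega\times\mathbb R).
$$
By orthogonality,
$$
\int_0^\infty\!\!\int_\Omega|\nabla u_k|^2\,dx\,dy=\sum_{i\le k}\lambda_i^{1/2}(f,\phi_i)^2\le((-\Delta)^{1/2}f,f)_\Omega .
$$
Also $u_k(\cdot,0)\to f$ in $L^2(\Omega)$, and hence a.e. along a subsequence. Fatou's lemma completes the proof. $\qquad\blacksquare$

## 4. By-products

Nothing in this section is needed for the proofs above.

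**The interior inequality.** Combining (11) with $I\le G^{(n+1)/n}$ gives
$$
Q[u]\ge c_n\left(\int_0^\infty\!\!\int_\Omega|u|^{\frac{2(n+1)}{n-1}}\,dx\,dy\right)^{\frac{n-1}{n+1}} .
$$
This is [6, Theorem 3.1], again without the two extra hypotheses.

**An explicit constant.** With $\tau=2\theta/\pi$, the polynomials in Step 2 are
$$
b=\frac{(1-\tau)\big(1-(p+1)\tau\big)}{p},\qquad a=\frac{2(p+1)(p+2)}{\pi p}\,(1-\tau).
$$
Since $2<p\le4$ and $1-\tau\le\cos\theta$, we have $|b|\le\cos\theta$ and $|a|\le\frac{15}{\pi}\cos\theta$. So $K=5$ is admissible. Then (9) gives $G\le42\,Q[u]+126\,I$, and Step 4 gives $G^2\le21168\,Q[u]\,I$. Keeping the constant in (2), we may take
$$
c_n=\sqrt n/21168 .
$$
The order $\sqrt n$ is optimal. Indeed, dropping the Hardy term and rescaling shows that $c_n$ cannot exceed the sharp constant in the Sobolev trace inequality on $\mathbb R^{n+1}_+$. By Escobar [3] that constant is $\frac{n-1}{2}|\mathbb S^n|^{1/n}$, which is of order $\sqrt n$.

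**The local inequality.** Let $n\ge3$ and let $\Omega$ be weakly mean convex. The same truncation gives, for $u\in C_c^\infty(\Omega)$,
$$
Q_0[u]:=\int_\Omega\Big(|\nabla u|^2-\frac{u^2}{4d^2}\Big)dx\ \ge\ c_n'\left(\int_\Omega|u|^{\frac{2n}{n-2}}dx\right)^{\frac{n-2}{n}},
$$
with $c_n'>0$ depending only on $n$. For convex domains this is due to Frank and Loss [7].

For the proof, take
$$
p=\frac{2(n-1)}{n-2},\qquad q=2p-2,\qquad Du=\nabla u-\frac{u}{2d}\nabla d,\qquad D_ph=\nabla h-\frac{ph}{2d}\nabla d .
$$
Formula (3), with $g=u^2/(2d)$ and then with $g=h$, replaces Steps 1 and 2:
$$
Q_0[u]=\int_\Omega|Du|^2dx+\int_\Omega\frac{u^2}{2d}\,d\nu,\qquad
\frac p2\int_\Omega\frac hd\,dx\le\int_\Omega|D_ph|\,dx+\int_\Omega h\,d\nu .
$$
Let $h=\min\{|u|^p,u^2/d\}$. Where $h<|u|^p$ we have $D_ph=\frac{2u}{d}Du-\frac{p\,u^2}{2d^2}\nabla d$, so (7) holds with $d$ in place of $\rho$. As in Steps 3 and 4, $G^2\le C\,Q_0[u]\,I$, where $G$ and $I$ are now integrals over $\Omega$. The $L^1$ Sobolev inequality in $\mathbb R^n$ gives $I\le G^{n/(n-1)}$. Hence $I^{(n-2)/n}\le G^{(n-2)/(n-1)}\le C\,Q_0[u]$.
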